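\documentclass[headsepline=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FD}{\overline{\mathcal{F}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the zeros of holomorphic quantum modular forms}
\author{Claude}
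\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove a valence formula for holomorphic quantum modular forms. Its leading term
has no classical counterpart, and for the $q$-series of the figure-eight knot it is
given by the hyperbolic volume. If the cocycle grows polynomially, there are on
average exactly $\kappa/12$ zeros per fundamental domain, where $\kappa$ is the weight.
\end{abstract}

\section{Introduction}
Let $\HH$ be the upper half plane and $q=e^{2\pi\ii\tau}$. A non-zero modular form of
weight~$k$ for $\SL$ has $\frac{k}{12}$ zeros in every translate of the standard
fundamental domain~$\FD$. This valence formula is what allowed Rankin and
Swinnerton-Dyer to account for all zeros of the even weight Eisenstein
series~\cite{RSD70}. It fails as soon as modularity is weakened. Substitutes have been
found for $E_2$~\cite{IJT14,WY14} and for other quasimodular forms~\cite{GO22,IR22}.
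Van Ittersum and Ringeling~\cite{IR23} went beyond the quasimodular case: they computed
the number of zeros of the Eisenstein series of odd weight~$k\geq3$ in each translate
of~$\FD$, and found that it always lies within $\frac34$ of~$\frac{k}{12}$.

The odd weight Eisenstein series are the simplest \emph{holomorphic quantum modular
forms}~\cite{Zag20,GZ23,Whe23}, a class whose main examples come from quantum topology.
The count in~\cite{IR23} rests on a lattice sum which is special to Eisenstein series,
and its authors observe that a general method is lacking. In this paper we count the
zeros of an arbitrary member of the class.

Write $\CC'=\CC\setminus(-\infty,0]$. Consider a holomorphic function $F:\HH\to\CC^m$ with
\begin{equation}\label{eq:def}
F(\tau+1)=F(\tau),\qquad F(-1/\tau)=\Omega(\tau)F(\tau),\qquad
\log\|F(\tau)\|\leq C\Bigl(1+\frac1{\Im\tau}\Bigr),
\end{equation}
where $\Omega$ is a holomorphic function $\CC'\to\mathrm{GL}_m(\CC)$. By a holomorphic
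quantum modular form we mean a non-zero linear combination~$f$ of the components of
such an~$F$. The essential point is that $\Omega$, unlike $F$, continues across the
real line. Let $N_f(y)$ be the number of zeros~$\rho$ of~$f$ with $0\leq\Re\rho<1$ and
$\Im\rho>y$, counted with multiplicity. For a modular form one has $N_f(y)=O(1/y)$.
In general there is a larger term, which is governed by the single matrix~$\Omega(1)$.

\begin{thm}\label{thm:1}
For every holomorphic quantum modular form~$f$ there is a constant $V(f)\geq0$ such that
\[
\int_y^1\Bigl|\,N_f(t)-\frac{3V(f)}{2\pi^3}\,\frac{\log(1/t)}{t}\Bigr|\dd t
=o\bigl(\log^2y\bigr)\qquad(y\to0).
\]
The number $V(f)$ is the average of finitely many numbers $\log|\lambda/\lambda'|$,
where $\lambda,\lambda'$ are eigenvalues of~$\Omega(1)$. If $\Omega$ is strongly
irreducible, then $V(f)=\log|\lambda_{\max}/\lambda_{\min}|$, for the eigenvalues of
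largest and smallest modulus.
\end{thm}

Strong irreducibility is defined in Section~\ref{sec:prel}, and the general value of
$V(f)$ is given in~\eqref{eq:V}. The letter $V$ stands for volume. Namely,
Garoufalidis and Zagier~\cite{GZ23} were led to matrix-valued holomorphic quantum
modular forms by the series
\[
f_{4_1}(q)=\sum_{n\geq0}(-1)^n\frac{q^{n(n+1)/2}}{(q;q)_n^2}=1-q-2q^2-2q^3-2q^4+q^6+\ldots,
\]
which belongs to the figure-eight knot. Let $\Vol=2.02988\ldots$ be the hyperbolic
volume of the complement of this knot.

\begin{thm}\label{thm:2}
We have $V(f_{4_1})=\Vol/\pi$. In particular,
\[
\sum_{\substack{f_{4_1}(q)=0\\|q|<1-t}}\bigl(1-|q|\bigr)\;\sim\;
\frac{3\,\Vol}{2\pi^3}\,\log^2t\qquad(t\to0).
\]
For the 3D-index of the figure-eight knot the same holds with the constant $3\,\Vol/\pi^3$.
\end{thm}

The weight appears one order lower. Call $f$ \emph{tempered} if $\Omega(\tau)^{\pm1}$
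and $\Omega(1/\tau)^{\pm1}$ grow at most polynomially as $\Re\tau\to+\infty$ in any
horizontal strip. Let $r=\gamma\infty$ be a rational number with denominator~$c_r$,
where $\gamma\in\SL$, and let $\mathcal{F}_r$ be the union of the translates of~$\FD$
with cusp~$r$. For tempered~$f$ we put
\[
\nu_r(f)=-\limsup_{t\to\infty}\frac{\log|f(\gamma(\ii t))|}{2\pi t},\qquad
n_r(f)=\nu_r(f)+\frac{c_r^2}{\pi}\sum_{\rho\in\mathcal{F}_r}\Im\rho .
\]
Here $\rho$ runs over the zeros of~$f$, and a zero lying in several of the
sets~$\mathcal{F}_r$ is shared equally among them. Both numbers turn out to be finite.
The first is the order of~$f$ at the cusp. The second is the number of zeros per
fundamental domain at~$r$. Indeed, a full row of zeros $\gamma(z+n)$, $n\in\Z$,
contributes $\frac1\pi\sum_n\Im z/|z+n-\gamma^{-1}\infty|^2$, and this has mean
value~$1$ as a function of $\gamma^{-1}\infty\in\R/\Z$.

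\begin{thm}\label{thm:3}
Every tempered holomorphic quantum modular form~$f$ satisfies
\[
\sum_{\substack{0\leq r<1\\c_r\leq X}}\frac{n_r(f)}{c_r^2}
=\Bigl(\frac{\kappa(f)}{12}+o(1)\Bigr)\sum_{\substack{0\leq r<1\\c_r\leq X}}\frac1{c_r^2}
\qquad(X\to\infty),
\]
where the weight $\kappa(f)$ is the Lyapunov exponent defined by~\eqref{eq:kappa}.
\end{thm}

For a function with a period function, this exponent is the weight in the usual sense.

\begin{thm}\label{thm:4}
Let $f=\sum_{n\geq0}a_nq^n$ have polynomially bounded coefficients and let $\Re k>0$.
Suppose that $f(\tau)-\tau^{-k}f(-1/\tau)$ extends holomorphically to~$\CC'$, and that
$f$ does not extend meromorphically to~$\CC'$. Then $f$ is tempered and
$\kappa(f)=\Re k$. In particular, for all odd $k\geq1$ and all $a_0\in\CC$, the series
$a_0+\sum_{n\geq1}\sigma_{k-1}(n)q^n$ has on average exactly $\frac{k}{12}$ zeros per
fundamental domain, in the sense of Theorem~\ref{thm:3}.
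\end{thm}

Thus the approximation $\frac{k}{12}$ of~\cite{IR23} becomes an equality once the zeros
are weighted by their imaginary parts, and this remains true in weight~$1$.

By Jensen's formula, these theorems are statements about the mean of $\log|f|$ near the
real line. Along a continued fraction, \eqref{eq:def} expresses $F$ through a long
product of matrices, and this gives upper bounds. The difficulty is to exclude
cancellation, both inside the product and in the passage from $F$ to~$f$. We do so in
Propositions~\ref{prop:S} and~\ref{prop:nocancel} and in Lemma~\ref{lem:loj}. The first
of these adapts Furstenberg's argument that stationary measures give no mass to
subspaces~\cite{Fur63}.

Two lines of earlier work are close to ours. For flat bundles, where the cocycle is
locally constant, densities of zeros were related to Lyapunov exponents
in~\cite{DD17,EKMZ18,DD19}. For the figure-eight knot, the asymptotics of $f_{4_1}$ at a
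fixed root of unity are described in~\cite{GZ23}. They oscillate along the radius, but
do not provide the uniformity in the root of unity that is needed here. At the roots of
unity themselves, the logarithm of the Kashaev invariant is governed by $\Vol/2\pi$
times a sum of partial quotients~\cite{BD22,AB21}. Such a sum is also the source of our
$\log^2$.

\begin{remark}\mbox{}
\begin{enumerate}[(i)]
\item As a check on the normalization, the zero of $E_2$ attached to~$r$ lies close to
$r+\pi\ii/(6c_r^2)$ \cite{IJT14,WY14}, so that $n_r(E_2)$ is close to $\frac{2}{12}$.
\item All our counts are logarithmic means. We do not prove an asymptotic formula for
$N_f(y)$ at every~$y$, nor do we determine $n_r(f)$ for an individual~$r$.
\end{enumerate}
\end{remark}

In Section~\ref{sec:line} we count the zeros above a horizontal line and prove
Theorems~\ref{thm:1} and~\ref{thm:2}. In Section~\ref{sec:fd} we count by fundamental
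domains and prove Theorems~\ref{thm:3} and~\ref{thm:4}. Throughout, $f=eF$ for a
constant row vector~$e$. Constants may depend on $F$, $\Omega$ and~$e$.

\section{Zeros above a horizontal line}\label{sec:line}
\subsection{Preliminaries}\label{sec:prel}
\paragraph{Continued fractions}
Put $S\tau=-1/\tau$, $T\tau=\tau+1$, $U\tau=\tau/(\tau+1)$ and $I=[0,1]$. A
\emph{letter} is a map $U^aT^b:z\mapsto1/(a+1/(b+z))$ with $a,b\geq1$. A \emph{word}
$\gamma$ is a product of letters. We write $|\gamma|$ for its number of letters and
$\Sigma(\gamma)$ for the sum of all its exponents. An irrational number
$x=[0;a_1,a_2,\ldots]$ with convergents $p_j/q_j$ determines the words
\[
\gamma_n=\gamma_n(x)=U^{a_1}T^{a_2}\cdots U^{a_{2n-1}}T^{a_{2n}}
=\begin{pmatrix}p_{2n-1}&p_{2n}\\q_{2n-1}&q_{2n}\end{pmatrix}.
\]
The word $\gamma_n$ maps $\sigma^nx$ to~$x$, where $\sigma$ is the square of the Gauss
map. We use freely that $q_{2n}\geq2^n$, that $\{a_j>t\}$ has measure $O(1/t)$, and that
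$\gamma'\asymp|\gamma I|$ on~$I$ for all words (bounded distortion). Each rational
$r\in(0,1)$ equals $\gamma_r(0)$ for a unique word~$\gamma_r$, and
$|\gamma_rI|\asymp c_r^{-2}$. In this section, sums over~$r$ run over these rationals.

\paragraph{Subspaces}
The monoid generated by $T$ and $U$ is free and maps $\CC'$ into itself. On it we define
$\Omega_\gamma$ by $\Omega_T=1$, $\Omega_U(\tau)=\Omega(\tau+1)$ and
$\Omega_{\gamma\delta}=(\Omega_\gamma\circ\delta)\,\Omega_\delta$. Since $U=TST$, we have
$F\circ\gamma=\Omega_\gamma F$. If $\gamma$ is a word or equals~$U$, then
$\Omega_\gamma$ is holomorphic and invertible on $\cD=\CC\setminus(-\infty,-1]$.

Let $\cM$ be the field of meromorphic functions on~$\CC'$. The monoid acts on rows
$\ell\in\cM^m$ by $\ell\cdot\gamma=(\ell\circ\gamma)\,\Omega_\gamma$. A subspace
$W\subset\cM^m$ is the same thing as a holomorphic map $z\mapsto W(z)$ from $\CC'$ to a
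Grassmannian, and we put $(W\cdot\gamma)(z)=W(\gamma z)\,\Omega_\gamma(z)$. The map
$W\mapsto W\cdot\gamma$ is injective and preserves dimensions. We call $\Omega$
\emph{strongly irreducible} if no non-zero proper subspace has a finite orbit.

The space of relations $R=\{\ell\in\cM^m:\ell F=0\}$ satisfies $R\cdot\gamma\subset R$,
and so $R\cdot\gamma=R$. In particular $R(z)$ is periodic, and hence is defined for all
$z\in\CC$.

\begin{lem}\label{lem:local}
If a row $\ell$ is holomorphic in a disc centred on~$\R$, and $\ell F=0$ in the upper
half of this disc, then $\ell(z)\in R(z)$.
\end{lem}
\begin{proof}
After a translation, the disc contains the attracting fixed point $x_0$ of some
word~$\gamma$. The relations with coefficients meromorphic at~$x_0$ form a holomorphic
family $R'(z)\supset R(z)$ near~$x_0$, and $R'(z)=R'(\gamma z)\,\Omega_\gamma(z)$. As
$\gamma^nz\to x_0$ locally uniformly on~$\CC'$, this equation continues $R'$ to~$\CC'$.
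The continuation still annihilates~$F$, so $R'=R$.
\end{proof}

From now on all subspaces contain~$R$, and the \emph{rank} of~$W$ is $\dim W/R$.

\begin{prop}\label{prop:S}
There is a subspace $W_0\ni e$, of some rank $d\geq1$, whose orbit~$\cS$ is finite and
for which
\[
\lim_{N\to\infty}\ \sup_{\operatorname{rank}W<d}\ \frac1N
\sum_{\substack{|\gamma|<N\\e\cdot\gamma\in W}}|\gamma I|=0 .
\]
\end{prop}
\begin{proof}
For a word $\gamma$ and $x\in I$, put $J_\gamma(x)=\gamma'(x)(1+x)/(1+\gamma x)$. Then
$J_\gamma(x)\asymp|\gamma I|$ and $J_{\gamma\delta}(x)=J_\gamma(\delta x)J_\delta(x)$.
The invariance of the Gauss measure means that $\sum_{|\delta|=n}J_\delta(x)=1$. Define
\[
\pi_N(x,W)=\frac1N\sum_{|\gamma|<N,\ e\cdot\gamma\in W}J_\gamma(x),\qquad
W_\delta=\{\ell\in\cM^m:\ell\cdot\delta\in W\}.
\]
We have $W_\delta\cdot\delta\subset W$, so the rank of $W_\delta$ is at most that
of~$W$. Moreover,
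\begin{equation}\label{eq:stat}
\Bigl|\pi_N(x,W)-\sum_{|\delta|=n}J_\delta(x)\,\pi_N(\delta x,W_\delta)\Bigr|\leq\frac nN .
\end{equation}
Let $\alpha_j$ be the upper limit, as $N\to\infty$, of the supremum of $\pi_N(x,W)$ over
all $x\in I$ and all $W$ of rank at most~$j$. Then $\alpha_0=0$, since $f\neq0$, and
$\alpha_m=1$. Let $d$ be minimal with $\alpha_d>0$. It remains to find $W_0$ of rank~$d$.

Choose a sequence of triples $(N,x,W)$ with $N\to\infty$, $W$ of rank~$d$ and
$\pi_N(x,W)\to\alpha_d$. Each value of $\pi_N$ in the sum in~\eqref{eq:stat} is at most
$\alpha_d+o(1)$. Hence $\pi_N(\delta x,W_\delta)\to\alpha_d$ for every fixed
word~$\delta$. Thus eventually $W_\delta$ has rank~$d$ and
$\pi_N(0,W_\delta)\geq c\alpha_d$, with an absolute constant $c>0$. Two different
subspaces of rank~$d$ meet in a subspace of smaller rank, on which $\pi_N(0,\cdot)$
is~$o(1)$.

Put $t=\lfloor1/(c\alpha_d)\rfloor$, and let $\cS_j$ be the set of all $W_\delta$ with
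$\delta$ a product of at most~$j$ of the letters $UT$ and~$U^2T$. By inclusion and
exclusion, $|\cS_t|\leq t$ far enough along the sequence. So $\cS_j=\cS_{j+1}$ for
some~$j$. For both letters~$g$ and every $W'\in\cS_j$ we have $W'_g\cdot g=W'$, as the
ranks agree. Hence $\cS_j\cdot UT=\cS_j=\cS_j\cdot U^2T$. By injectivity
$\cS_j\cdot U=\cS_j$, and then $\cS_j\cdot T=\cS_j$.

Finally, $e\cdot\gamma\in W$ for some word~$\gamma$. Write $W=W_0\cdot\gamma$ with
$W_0\in\cS_j$. Then $W_0=W_\gamma$, which contains~$e$.
\end{proof}

We fix $W_0$, $\cS$ and $d$, and write $W_r=W_0\cdot\gamma_r$. The maps $T$ and $U$
permute~$\cS$. Let $P\geq1$ be such that $T^P$ and $U^P$ act trivially on it.

\begin{lem}\label{lem:erg}
The map $(x,W)\mapsto(\sigma x,W\cdot\gamma_1(x))$ is ergodic for the product of the
Gauss measure and the uniform measure on~$\cS$. If $\phi:\cS\to\R$ has
average~$\bar\phi$, then
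\[
\sum_{c_r\leq X}\frac{\phi(W_r)}{c_r^2}=\Bigl(\frac6{\pi^2}\,\bar\phi+o(1)\Bigr)\log X .
\]
\end{lem}
\begin{proof}
The fibres $E_W$ of an invariant set satisfy
$\gamma x\in E_W\iff x\in E_{W\cdot\gamma}$. If the set has positive measure, then at a
density point bounded distortion gives $|E_{W\cdot\gamma_n}|\to1$. Hence some fibre has
full measure. So do all the others, because the words act transitively on~$\cS$.

The second claim is classical for constant~$\phi$, so assume $\bar\phi=0$. The sum equals
\[
\int_I\ \sum_{n\geq1,\ q_{2n}\leq X}\phi(W_0\cdot\gamma_n)
\Bigl(1+\frac{q_{2n-1}}{q_{2n}}\Bigr)\dd x .
\]
Up to $O(2^{-j})$, the last factor is a function $\psi$ of the last $j$ letters
of~$\gamma_n$. The function $\phi(W\cdot\gamma_j(x))\,\psi(\gamma_j(x))$ on
$I\times\cS$ has mean zero. As there are at most $2\log X$ terms, the ergodic theorem
and dominated convergence give $o(\log X)$.
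\end{proof}

\paragraph{Frames}
Each $W\in\cS$ has period~$P$, so $W(z)/R(z)$ is a holomorphic vector bundle on~$\CC$.
Choose $d$ entire sections of~$W$ which trivialize it, and apply them to~$F$. This gives
a holomorphic function $F_W:\HH\to\CC^d$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:indep}
\text{$F_W$ satisfies no non-zero linear relation holomorphic near a real point.}
\end{equation}
If $\gamma$ is a word, or $T$, or~$U$, then
$F_W\circ\gamma=A_{W,\gamma}F_{W\cdot\gamma}$ for a holomorphic function
$A_{W,\gamma}:\cD\to\mathrm{GL}_d(\CC)$. The matrices $A_{W,T}^{\pm1}$ are entire. For
each word~$\beta$ we have $f\circ\beta=\ell_\beta F_{W_0\cdot\beta}$, where $\ell_\beta$
is the coordinate row of $e\cdot\beta$ modulo~$R$. It is holomorphic on~$\cD$.

\begin{lem}\label{lem:transport}
Let $W\in\cS$ and $\gamma\in\SL$, and let $J\subset\R$ be an interval not containing
$\gamma^{-1}\infty$. There are a unique $W'\in\cS$ and a unique matrix~$A$, holomorphic
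and invertible near $\HH\cup J$, with $F_W\circ\gamma=AF_{W'}$.
\end{lem}
\begin{proof}
Uniqueness holds near each point of~$J$ by Lemma~\ref{lem:local}, so we may assume that
$J$ is a point. Existence is known for $T$ on~$\R$ and for $U$ on $(-1,\infty)$, and it
passes to inverses and compositions. Write $\gamma$ in terms of $S$ and~$T$, and follow
the point. At a positive point use $S=T^{-1}UT^{-1}$, and at a negative point use the
inverse of this identity. A visit to~$\infty$ is the map $ST^nS=U^{-n}$ at~$0$.
\end{proof}

\begin{lem}\label{lem:prefix}
For $\eps>0$ there are $N\geq1$, $\eta>0$ and a compact set $I_\eps\subset I$ of measure
at least $1-\eps$ with the following property. If $z$ is within $\eta$ of~$I_\eps$, and
$(v_W)_{W\in\cS}$ are any vectors in~$\CC^d$, then the words $\beta$ with $|\beta|<N$ and
\begin{equation}\label{eq:small}
|\ell_\beta(z)\,v_{W_0\cdot\beta}|<\eta\,\|v_{W_0\cdot\beta}\|
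\end{equation}
satisfy $\frac1N\sum_\beta|\beta I|\leq\eps$.
\end{lem}
\begin{proof}
Choose $N$ so that the supremum in Proposition~\ref{prop:S} is below $\eps/(2|\cS|)$. At
a cost of $\eps/2$, discard all but finitely many words. Consider the determinants of
$d$ of the remaining rows~$\ell_\beta$ which do not vanish identically, and let $I_\eps$
avoid their zeros. If $\eta$ is small, then $d$ of these rows which are independent
over~$\cM$ cannot all satisfy~\eqref{eq:small} with the same vector. So for each value
of $W_0\cdot\beta$, the rows $e\cdot\beta$ in question lie in a subspace of rank less
than~$d$.
\end{proof}

\paragraph{The difference equation at a cusp}
Put $G_W(w)=F_W(-1/w)$. Since $U(-1/w)=-1/(w-1)$, we have
\begin{equation}\label{eq:diff}
G_W(w-1)=A_{W,U}(-1/w)\,G_{W\cdot U}(w),\qquad\text{hence}\qquad G_W(w-P)=M(w)\,G_W(w).
\end{equation}
Here $M$ is holomorphic near~$\infty$, and $M(\infty)$ is the matrix of $\Omega(1)^P$ on
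$W(0)/R(0)$. Let $l_1<\ldots<l_s$ be the values of $\frac1P\log|\lambda|$ for the
eigenvalues $\lambda$ of~$M(\infty)$. They are the same for $W$ and $W\cdot U$. We define
\begin{equation}\label{eq:V}
H_W(t)=\max_j(-l_jt),\qquad V(W)=l_s-l_1,\qquad V(f)=\frac1{|\cS|}\sum_{W\in\cS}V(W).
\end{equation}
If $\Omega$ is strongly irreducible, then $R=0$ and $\cS=\{\cM^m\}$. So $V(f)$ has the
form stated in Theorem~\ref{thm:1}. We will compare $N_f$ with
\begin{equation}\label{eq:Nstar}
N^*(t)=\frac1{2\pi t}\sum_{c_r^2t\leq1}\frac{V(W_r)}{c_r^2}
=\Bigl(\frac{3V(f)}{2\pi^3}+o(1)\Bigr)\frac{\log(1/t)}t ,
\end{equation}
where the second equality is Lemma~\ref{lem:erg}.

\paragraph{Subharmonic functions}
We need the following consequence of the Riesz representation in a half plane
\cite[Section~16.1]{Hor83}. The case $\theta>0$ is reduced to $\theta=0$ by subtracting
a multiple of $\Re((-\ii w)^\theta)$.

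\begin{lem}\label{lem:half}
Let $v\not\equiv-\infty$ be subharmonic on~$\HH$, with
$v(w)\leq C(1+\Im w+|w|^\theta)$ for some $0\leq\theta<1$. Then
$k=\limsup_{t\to\infty}v(\ii t)/t$ is finite, and $v(Qw)/Q\to k\Im w$ in $L^1$ on
bounded subsets of~$\HH$ as $Q\to\infty$. Moreover, $|v(w)|/(1+|w|^2)$ is integrable on
every horizontal strip.
\end{lem}

We apply it, after a translation, to half planes $\Im w>w_1$.

\subsection{Upper bound on the number of zeros}
\begin{lem}\label{lem:step}
Let $\eps>0$ and $W\in\cS$.
\begin{enumerate}[\upshape(i)]
\item For $a\geq1$ write $F_W(S(z\pm a))=A(z)F_{W'}(z)$, as in
Lemma~\ref{lem:transport} with $J=\pm(-1,\infty)$. If $z\in\HH$, $|z|\leq2$ and
$\pm\Re z\geq-\frac12$, then
\[
\log\|A(z)\|\leq H_W(\pm a)+\eps a+C_\eps,\qquad\log\|A(z)^{-1}\|\leq Ca .
\]
\item If $w\in\HH$ and $|w|\geq\frac12$, then
$\log\|G_W(w)\|\leq H_W(\Re w)+\eps|w|+C_\eps(\Im w+1/\Im w)$.
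\end{enumerate}
\end{lem}
\begin{proof}
The matrices $A_{W,U}(-1/w)^{\pm1}$ in~\eqref{eq:diff} are bounded as long as $w$ has
distance at least $\frac12$ from~$I$. Start at a point with $|w|\geq\frac12$ and move $n$
steps horizontally away from the imaginary axis. Apart from $O_\eps(1)$ bounded factors,
this multiplies by about $n/P$ matrices which are as close to $M(\infty)^{\mp1}$ as we
like. Using a norm adapted to the spectral radius, we see that the logarithm of the norm
of the product is at most $H_W(\pm n)+\eps n+C_\eps$.

For (i), start at $z\pm1$ and apply Lemma~\ref{lem:transport} to the fixed map
$ST^{\pm1}$. For (ii), start in the strip $|\Re w|\leq2$. There the claim follows
from~\eqref{eq:def}, as $1/\Im(-1/w)\leq\Im w+4/\Im w$.
\end{proof}

Since $U^aT^b=ST^{-a}ST^b$, part (i) gives, for all words~$\gamma$,
\begin{equation}\label{eq:crude}
\log\|A_{W,\gamma}(z)^{\pm1}\|\leq C\,\Sigma(\gamma)\qquad(z\in\HH,\ |z|\leq\tfrac12).
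\end{equation}
For the rest of this section, $L=\log(1/y)$.

\begin{prop}\label{prop:upper}
We have $\int_y^1N_f(t)\dd t\leq\int_y^1N^*(t)\dd t+o(L^2)$.
\end{prop}
\begin{proof}
Let $\tau=x+\ii y$ with $x\in I$ irrational, and let $n$ be maximal with
$q_n^2y\leq\frac18$. Put $\delta_0=1$, $\delta_j=\delta_{j-1}ST^{(-1)^ja_j}$ and
$z_j=\delta_j^{-1}\tau$. Then $(-1)^j\delta_j^{-1}x\in I$, and for $j\leq n$ we have
$|z_j-\delta_j^{-1}x|\leq4q_j^2y\leq\frac12$.

Let $W^{(j)}$ be obtained from $W_0$ and $\delta_j$ by Lemma~\ref{lem:transport}, with
$J=(-1)^j(-1,\infty)$. If $r=p_j/q_j=\delta_j(0)$ lies in $(0,1)$, then
$\delta_j\in\pm\gamma_rU^{\Z}$. So $H_{W^{(j)}}=H_{W_r}$. Moreover, $-1/z_j$ differs by
a real number of modulus at most~$1$ from
\[
\omega_r=\frac{-1}{c_r^2(\tau-r)} .
\]
Apply Lemma~\ref{lem:step}(i) to pass from $z_j$ to $z_{j+1}$ for each $j<n$. Then apply
part (ii) to $w=-1/z_n$, for which $\Im w=y/|q_n\tau-p_n|^2\geq\frac19$. We obtain
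\[
\log|f(\tau)|\leq\sum_{\substack{0\leq j\leq n\\r=p_j/q_j}}
\Bigl(H_{W^{(j)}}(\Re\omega_r)+\eps|\omega_r|+C_\eps(1+\Im\omega_r)\Bigr).
\]

Integrate over $x\in I$. The terms with $r\in\{0,1\}$ give $O_\eps(L)$. Any other $r$
with $c_r^2y\leq\frac18$ occurs whenever $|x-r|<1/(2c_r^2)$, by Legendre's theorem, and
only if $|x-r|<1/c_r^2$. As $H_W(1)+H_W(-1)=V(W)$, its contribution is at most
\[
\frac{V(W_r)+2\eps}{c_r^2}\,\log\frac1{c_r^2y}+O_\eps\Bigl(\frac1{c_r^2}\Bigr).
\]
The total is at most $2\pi\int_y^1N^*(t)\dd t+O(\eps L^2)+O_\eps(L)$. On the other hand,
Jensen's formula gives $\int_I\log|f(x+\ii y)|\dd x=2\pi\int_y^1N_f(t)\dd t+O(1)$.
\end{proof}

\subsection{Lower bound on the number of zeros}
We find the required zeros inside the Ford discs. We first determine the growth of the
vector~$G_W$, and then show that $f$ has the same growth at most cusps. Let $\cB$ be the
disc $\{\omega:|\omega|^2<\Im\omega\}$.

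\begin{lem}\label{lem:regular}
There are $k_j\in\R\cup\{-\infty\}$, with $k_1$ and $k_s$ finite, such that
\[
\frac1Q\log\|G_W(Q\omega)\|\ \longrightarrow\
\Psi_W(\omega)=\max_j\,(k_j\Im\omega-l_j\Re\omega)\qquad(Q\to\infty)
\]
in $L^1_{\mathrm{loc}}(\HH)$. The measure $\frac1{2\pi}\Delta\Psi_W$ gives $\cB$ the
mass $V(W)/2\pi$.
\end{lem}
\begin{proof}
Let $\CC^d=E_1\oplus\dots\oplus E_s$ be the spectral decomposition of $M(\infty)$
corresponding to $l_1,\dots,l_s$. For large~$w_1$ there are holomorphic families of
subspaces
\[
E_{\leq j}(w)\ \text{ on }\{\Im w>w_1\}\cup\{\Re w<-w_1\},\qquad
E_{\geq j}(w)\ \text{ on }\{\Im w>w_1\}\cup\{\Re w>w_1\},
\]
uniformly close to $\bigoplus_{i\leq j}E_i$ and $\bigoplus_{i\geq j}E_i$, such that
$M(w)$ maps the space at~$w$ to the space at $w-P$. To see this, write them as graphs of
small holomorphic linear maps. The first domain is stable under $w\mapsto w-P$ and the
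second under $w\mapsto w+P$. In adapted norms, the gaps between the $l_j$ therefore make
the invariance condition a fixed point equation for a contraction.

For $\Im w>w_1$, decompose $G_W(w)$ along the spaces $E_{\leq j}(w)\cap E_{\geq j}(w)$,
and let $Y_j(w)$ be the projection to~$E_j$ of the $j$th summand. Then
\[
\|G_W\|\asymp\max_j\|Y_j\|,\qquad Y_j(w-P)=\bigl(M(\infty)+O(1/|w|)\bigr)Y_j(w).
\]
If $Y_s$ vanished identically, then $G_W(w)$ would lie in $E_{\leq s-1}(w)$. By analytic
continuation this would hold near a negative real point, contrary to~\eqref{eq:indep}.
In the same way $Y_1\not\equiv0$.

The function $v_j=\log\|Y_j\|+l_j\Re w$ is subharmonic. On the strip $|\Re w|\leq P$ it
is at most $C\Im w$, by Lemma~\ref{lem:step}(ii). The $\pm n$th powers of
$e^{-Pl_j}M(\infty)$ on~$E_j$ are $O(n^{d-1})$. For $n\leq|w|^{1/(2d)}$ this bound
survives perturbations of the factors of size $O(1/|w|)$. So each block of that many
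steps away from the imaginary axis increases $v_j$ by $O(\log|w|)$. Adding up the blocks
gives
\[
v_j(w)\leq C\bigl(\Im w+|w|^{1-1/(3d)}\bigr).
\]
The first claim now follows from Lemma~\ref{lem:half}.

Write $\Psi_W(\varrho e^{\ii\vartheta})=\varrho\,h(\vartheta)$. As $\cB$ is given by
$\varrho<\sin\vartheta$, its mass is
\[
\frac1{2\pi}\int_0^\pi(h''+h)\sin\vartheta\dd\vartheta
=\frac{h(0)+h(\pi)}{2\pi}=\frac{l_s-l_1}{2\pi}.\qedhere
\]
\end{proof}

For $z\in\HH$ with $|z|\leq\frac12$, call $r$ \emph{bad at~$z$} if
$\Sigma(\gamma_r)>L^2$ or $|f(\gamma_rz)|<e^{-L^3}\|F_{W_r}(z)\|$.

\begin{prop}\label{prop:nocancel}
The sum of $c_r^{-2}$ over all $r$ with $c_r\leq e^L$ which are bad at~$z$ is $o(L)$,
uniformly in~$z$.
\end{prop}
\begin{proof}
The words concerned have length at most~$2L$. Give each word $\gamma$ the
mass~$|\gamma I|$. For each length up to~$2L$, the words with $\Sigma(\gamma)>L^2$ have
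mass $O(L^{-1}\log L)$. This settles the first condition.

Fix $\eps>0$ and take $N,\eta,I_\eps$ from Lemma~\ref{lem:prefix}. Call a word~$\delta$
\emph{good} if $\Sigma(\delta)\leq L^2$ and $\delta z$ is within $\eta$ of~$I_\eps$. For
every length between some $n_1(\eps)$ and~$2L$, the words which are not good have mass
at most $\eps+o(1)$.

For good $\delta$, apply Lemma~\ref{lem:prefix} at the point $\delta z$ with
$v_W=F_W(\delta z)$. If $\beta$ does not satisfy~\eqref{eq:small}, then
by~\eqref{eq:crude}
\[
|f(\beta\delta z)|\geq\eta\,\|F_{W_0\cdot\beta}(\delta z)\|
\geq\eta\,e^{-CL^2}\|F_{W_0\cdot\beta\delta}(z)\| .
\]
So for large $L$ the word $\beta\delta$ does not satisfy the second condition. Every word
of length at least~$N$ has $N$ factorizations $\beta\delta$ with $|\beta|<N$, and
$|\beta\delta I|\ll|\beta I|\,|\delta I|$. Averaging over these factorizations, we find
that the bad words have total mass $O(N+n_1+\eps L)+o(L)$.
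\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:Nstar} and Proposition~\ref{prop:upper}, it suffices to show that
\begin{equation}\label{eq:lower}
\int_y^1\max\bigl(N^*(t)-N_f(t),0\bigr)\dd t=o(L^2).
\end{equation}
Consider the pairs $(r,t)$ with $y\leq t\leq c_r^{-2}$, with the measure
$c_r^{-2}\dd t/t$. Their total mass is $O(L^2)$. Put $Q=1/(c_r^2t)$ and
\[
u_{r,t}(\omega)=\frac1Q\log\Bigl|f\Bigl(\gamma_r\Bigl(\frac{-1}{Q\omega}\Bigr)\Bigr)\Bigr|
\qquad(\omega\in\cB).
\]
Discard the pairs with $Q<L^4$, which have mass $O(L\log L)$. By
Proposition~\ref{prop:nocancel} and Fubini's theorem, we can discard a further mass
$o(L^2)$ so that, uniformly over the remaining pairs, $r$ is bad at $-1/(Q\omega)$ only
for $\omega$ in a subset of~$\cB$ of area~$o(1)$. In particular
$\Sigma(\gamma_r)\leq L^2$ for these pairs.

By \eqref{eq:crude} we then have
$u_{r,t}(\omega)\leq Q^{-1}\log\|G_{W_r}(Q\omega)\|+o(1)$ locally uniformly. Outside the
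bad set the two sides differ by~$o(1)$. Thus the subharmonic functions $u_{r,t}$ are
locally uniformly bounded above, and $u_{r,t}-\Psi_{W_r}\to0$ in measure by
Lemma~\ref{lem:regular}. By the compactness theorem for subharmonic functions, the
convergence holds in $L^1_{\mathrm{loc}}(\cB)$. Hence the Riesz measures converge as well.

So for every $\eps>0$ there is a compact set $\cB_\eps\subset\cB$ such that, for large
$L$ and each remaining pair, $f$ has at least $(V(W_r)/2\pi-\eps)\,Q$ zeros
$\rho=\gamma_r(-1/(Q\omega))$ with $\omega\in\cB_\eps$. These zeros satisfy
\[
\Im\rho=\frac{Q\Im\omega}{c_r^2\,|Q\omega+O(1)|^2}>t .
\]
As $Q\Im\omega>1$, they lie in the open Ford disc at~$r$, so different $r$ give different
zeros. Since $N^*(t)$ is the sum of the numbers $V(W_r)Q/2\pi$, and
$Q\dd t=c_r^{-2}\dd t/t$, we obtain~\eqref{eq:lower}.
\end{proof}

\subsection{Zeros of the series of the figure-eight knot}
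For $a\in\Z$ let
\[
f^0_a=\sum_{n\geq0}(-1)^n\frac{q^{n(n+1)/2+an}}{(q;q)_n^2},\qquad
f^1_a=\sum_{n\geq0}(-1)^n\frac{q^{n(n+1)/2+an}}{(q;q)_n^2}
\Bigl(2a+\mathcal{E}_1+2\sum_{j=1}^n\frac{1+q^j}{1-q^j}\Bigr),
\]
where $\mathcal{E}_1=1-4\sum_{n\geq1}\sigma_0(n)q^n$. Then $f_{4_1}=f^0_0$, and the
3D-index is $f^0_0f^1_0$ \cite[Section~2]{GZ23}. We use the following results of
\cite[Section~2 and Example~4]{GGM21}. Both sequences satisfy
$y_{a+1}-(2-q^a)y_a+y_{a-1}=0$, and $f^0_0f^1_1-f^1_0f^0_1=2$. With
$\tilde q=e^{-2\pi\ii/\tau}$, the function
\[
Z_{a,b}(\tau)=\tau^{1/2}f^1_a(q)f^0_b(\tilde q)-\tau^{-1/2}f^0_a(q)f^1_b(\tilde q)
\]
extends holomorphically to $\CC'$, by means of the state integral
\[
Z_{a,b}(\tau)=2\ii\,(-1)^{a-b}q^{-a/2}\tilde q^{-b/2}(\tilde q/q)^{1/24}
\int\Phi_{\sqrt\tau}(x)^2\,e^{-\pi\ii x^2+2\pi(a\sqrt\tau-b/\sqrt\tau)x}\dd x .
\]
Here $\Phi$ is Faddeev's quantum dilogarithm. For $a=b=0$ and $\tau=1$ the integral
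equals $\frac2{\sqrt3}e^{\pi\ii/6}\sinh(\Vol/2\pi)$ \cite[Equation~(2)]{GK15}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By the determinant identity, the columns $(f^0_0,f^0_1)^{t}$ and $(f^1_0,f^1_1)^{t}$
satisfy the functional equations in~\eqref{eq:def} with the matrices $\Omega$ and
$\tau\Omega$ respectively, where
\[
\Omega(\tau)=\frac1{2\sqrt\tau}
\begin{pmatrix}Z_{1,0}&-Z_{0,0}\\Z_{1,1}&-Z_{0,1}\end{pmatrix}.
\]
Taking determinants, we find $\det\Omega=1/\tau$. The growth condition follows from
$|(q;q)_n|\geq(|q|;|q|)_\infty$.

The integral shows that $Z_{a,b}(1)=z_{a-b}$ depends only on $a-b$, and that
$z_0=\frac{4\ii}{\sqrt3}\sinh(\Vol/2\pi)$. The recursion gives $z_1+z_{-1}=z_0$. Therefore
\[
\bigl(\operatorname{tr}\Omega(1)\bigr)^2-4\det\Omega(1)
=\tfrac14(z_1-z_{-1})^2-(z_0^2-z_1z_{-1})=-\tfrac34z_0^2=4\sinh^2(\Vol/2\pi).
\]
As $\det\Omega(1)=1$, the eigenvalues of $\Omega(1)$ have modulus $e^{\pm\Vol/2\pi}$.

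Let $f$ be $f^0_0$ or $f^1_0$, and suppose that $d=1$. By Lemma~\ref{lem:regular},
$Q^{-1}\log|f(-1/(Q\omega))|$ would tend to $k_1\Im\omega\pm\frac{\Vol}{2\pi}\Re\omega$.
But $f$ has real coefficients, so the limit is even in $\Re\omega$. Hence $d=2$ and
$V(f)=\Vol/\pi$.

Finally, Theorem~\ref{thm:1} gives $yN_f(y)\leq2\int_{y/2}^yN_f(t)\dd t=o(L^2)$. Thus
the zeros counted by $N_f(y)$ satisfy
\[
\sum_{\rho}\Im\rho=\int_y^\infty N_f(t)\dd t+yN_f(y)\sim\frac{3\,\Vol}{4\pi^4}L^2 .
\]
It remains to note that $1-|e^{2\pi\ii\rho}|\sim2\pi\Im\rho$ as $\Im\rho\to0$.
\end{proof}

\section{Zeros per fundamental domain}\label{sec:fd}
\subsection{Preliminaries}
Let $f$ be tempered. Put $K=\{z:\Im z\geq\frac23,\ \Im(-1/z)\geq\frac23\}$. Let $D$ be
the neighbourhood of~$I$ of some fixed radius in the hyperbolic metric of~$\cD$, so large
that it contains the compact sets $K$ and $K-1$. By the Schwarz--Pick lemma, the maps
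$z\mapsto1/(a+z)$ contract this metric uniformly on~$\overline D$. They also map $I$ into
itself. So words of length $k\geq1$ map $D$ into a fixed compact subset of~$D$, with
images of diameter $O(\theta^k)$ for some $\theta<1$.

For a letter $g=U^aT^b$ we have $F(gz)=\Omega(gz)^{-1}\Omega(z+b)F(z)$. By
Lemma~\ref{lem:local}, this matrix induces the same map modulo~$R$ as~$\Omega_g$. Writing
$\|\cdot\|_D$ for the supremum over~$D$, we deduce from temperedness that
\begin{equation}\label{eq:temp}
\log\|A_{W,\gamma_n(x)}^{\pm1}\|_D\leq Cs_n(x),\qquad\text{where}\quad
s_n(x)=\sum_{j\leq2n}\log(2a_j).
\end{equation}

\paragraph{The weight}
Abbreviate $\ell_n=\ell_{\gamma_n(x)}$, so that
$f\circ\gamma_n=\ell_nF_{W_0\cdot\gamma_n}$.

\begin{lem}\label{lem:kappa}
There is a real number $\kappa=\kappa(f)$ such that for almost all $x\in I$
\begin{equation}\label{eq:kappa}
\lim_{n\to\infty}\frac{\log\|\ell_n(\sigma^nx)\|}{\log q_{2n}}=\kappa .
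\end{equation}
\end{lem}
\begin{proof}
The matrices $A_{W,\gamma_n(x)}(\sigma^nx)$ form a cocycle over the ergodic map of
Lemma~\ref{lem:erg}, and it is log-integrable by~\eqref{eq:temp}. By Oseledets' theorem,
for almost all $(x,W)$ the rows which do not grow with the top Lyapunov exponent form a
proper subspace $Z(x,W)$. By L\'evy's theorem $\frac1n\log q_{2n}\to\pi^2/(6\log2)$
almost everywhere. So it suffices to show that the set $E$ of all $x$ with
$\ell_0(x)\in Z(x,W_0)$ is null.

For a word $\beta$ and almost all~$x$, we have $\beta x\in E$ if and only if
$\ell_\beta(x)\in Z(x,W_0\cdot\beta)$. Apply Lemma~\ref{lem:prefix} at $x\in I_\eps$,
with non-zero vectors $v_W$ annihilated by $Z(x,W)$. This gives
\[
|E|=\frac1N\sum_{|\beta|<N}\int_I1_E(\beta x)\,\beta'(x)\dd x\ll\eps .\qedhere
\]
\end{proof}

\subsection{Refined estimates for the size of \texorpdfstring{$f$}{f}}
Lemma~\ref{lem:kappa} describes the rows $\ell_n$ at typical points. We need the
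corresponding statement for $\log|f|$ in the mean, so we must bound how small $f$ can be.
For a non-zero bounded holomorphic row $\ell$ on~$D$, put
$\iota(\ell)=\log(\|\ell\|_D/\|\ell\|_I)$. Given $W\in\cS$, write
$\ell^\gamma=(\ell\circ\gamma)A_{W,\gamma}$, so that
$(\ell F_W)\circ\gamma=\ell^\gamma F_{W\cdot\gamma}$.

\begin{lem}\label{lem:zoom}
We have $\int_I\log(\|\ell\|_D/\|\ell(x)\|)\dd x\ll\iota(\ell)$. For $k\geq1$ and all $x$
outside a set of measure $O(\iota(\ell)\,\theta^{k/2})$,
\[
\iota(\ell^{\gamma_k})\leq
\log\frac{\|\ell^{\gamma_k}\|_D}{\|\ell^{\gamma_k}(\sigma^kx)\|}\leq1+Cs_k(x).
\]
\end{lem}
\begin{proof}
The subharmonic function $v=\log(\|\ell\|/\|\ell\|_D)$ is non-positive and takes the
value $-\iota(\ell)$ at some point of~$I$. By the Riesz decomposition, on a fixed
relatively compact subdomain it is the sum of $\int\log|z-\zeta|\dd\mu(\zeta)$ and a
harmonic function. The mass of~$\mu$, the harmonic function and its gradient are all
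$O(\iota(\ell))$. This proves the first claim.

Since $\int_I\log(1+\delta/|x-\zeta|)\dd x\ll\sqrt\delta$, it also gives
\[
\int_I\Bigl(\sup_{\gamma_k(x)D}v-v(x)\Bigr)\dd x\ll\iota(\ell)\,\theta^{k/2}.
\]
Now use Markov's inequality and~\eqref{eq:temp}.
\end{proof}

The next lemma is a quantitative form of~\eqref{eq:indep}.

\begin{lem}\label{lem:loj}
There is a constant $C$ such that for all $W\in\cS$ and all~$\ell$
\[
\log\frac{\|\ell\|_D}{\|\ell F_W\|_K}\leq\bigl(2+\iota(\ell)\bigr)^C .
\]
\end{lem}
\begin{proof}
Let $\Lambda(t)$ be the supremum of~$1$ and of the left-hand side over all $W$ and all
$\ell$ with $\iota(\ell)\leq t$. It is finite: otherwise Montel's theorem would produce a
non-zero $\ell$ with $\ell F_W=0$, contrary to~\eqref{eq:indep}.

Let $t$ be large, $\iota(\ell)\leq t$ and $\|\ell\|_D=1$. Take for $k$ a sufficiently
large multiple of $\lceil\log t\rceil$. By Lemma~\ref{lem:zoom} and Markov's inequality,
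there is an $x$ outside the exceptional set with $s_k(x)\ll\log t$ and
$\log\|\ell(x)\|\geq-Ct$. Then $\iota(\ell^{\gamma_k})\leq C\log t$ and
$\log\|\ell^{\gamma_k}\|_D\geq-Ct$. Hence there is a point $\tau\in\gamma_kK$ with
\[
\Im\tau\geq t^{-C},\qquad\log|\ell(\tau)F_W(\tau)|\geq-Ct-\Lambda(C\log t).
\]
On the part of $D$ with $\Im z>\frac12t^{-C}$ we have $\log|\ell F_W|\leq t^{C'}$,
by~\eqref{eq:def}. In this region $\tau$ is joined to~$K$ by a Harnack chain of length
$O(\log t)$. So the harmonic measure of $K$ seen from~$\tau$ is at least $t^{-C'}$. The
two constants theorem now yields
\[
\Lambda(t)\leq t^{C_1}\Lambda(C_1\log t)
\]
for some $C_1$ and all large~$t$. By induction, $\Lambda(t)\ll t^{C_1+1}$ for $t\geq1$.
\end{proof}

From now on $L=\log X$. Let $n_X(x)$ be the least $n$ with $q_{2n}>X$.

\begin{prop}\label{prop:mean}
For every compact set $K_1\subset D\cap\HH$,
\[
\int_I\bigl\|\log|f\circ\gamma_{n_X}|-\kappa L\bigr\|_{L^1(K_1)}\dd x=o(L).
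\]
The number of zeros of $f\circ\gamma_{n_X}$ in $K_1$ also has integral $o(L)$.
\end{prop}
\begin{proof}
We have $n_X\leq n_0=\lceil2L\rceil+1$. The row $\ell_0$ has finitely many zeros on~$I$,
so $\|\ell_0\|_J\gg|J|^C$ for intervals $J\subset I$. With~\eqref{eq:temp} this gives
\begin{equation}\label{eq:always}
\bigl|\log\|\ell_n\|_D\bigr|+\iota(\ell_n)\ll s_{n_0}\qquad(n\leq n_0).
\end{equation}
For each finite $p$, the $L^p(I)$-norm of $s_{n_0}$ is $O_p(L)$.

Fix a large~$B$. Outside a set of measure $O(L^{-B})$ we have $\log a_j\ll_B\log L$ for
all $j\leq2n_0$, and hence $\iota(\ell_n)\leq L^2$ for all $n\leq n_0$. Let $k$ be a large
multiple of $\lceil\log L\rceil$. Apply Lemma~\ref{lem:zoom} to $\ell_{n-k}$ on each
interval $\gamma_{n-k}I$ on which $\iota(\ell_{n-k})\leq L^2$. By bounded distortion we
find that, still outside a set of measure $O(L^{-B})$,
\begin{equation}\label{eq:mostly}
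\iota(\ell_n)\leq\log\frac{\|\ell_n\|_D}{\|\ell_n(\sigma^nx)\|}\ll_B\log^2L
\qquad(k\leq n\leq n_0).
\end{equation}
For such $x$ we have $n_X\geq k$, since $\log q_{2k}\ll_B\log^2L$.

Take $n=n_X$. By \eqref{eq:mostly}, Lemma~\ref{lem:kappa} and L\'evy's theorem,
$L^{-1}\log\|\ell_n\|_D\to\kappa$ in measure. By~\eqref{eq:always} the convergence holds
in $L^1(I)$. Next, \eqref{eq:always} and \eqref{eq:mostly} with $B$ large show that
$(2+\iota(\ell_n))^C$ has integral $o(L)$ for every fixed~$C$.

The subharmonic function $\log|f\circ\gamma_n|-\log\|\ell_n\|_D$ is locally uniformly
bounded above on the connected set $D\cap\HH$. By Lemma~\ref{lem:loj} its maximum on~$K$
is at least $-(2+\iota(\ell_n))^C$. Hence its $L^1$-norm and its Riesz mass on~$K_1$ are
$O((2+\iota(\ell_n))^C)$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3} and Theorem~\ref{thm:4}}
For a cusp $r=\gamma\infty$, let $B_r$ be the horoball $\Im\gamma^{-1}\tau\geq\frac23$.
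Its interior contains $\mathcal{F}_r\cap\HH$. Choose a smooth $\SL$-equivariant partition
of unity $(\chi_r)_{r\in\mathbb{P}^1(\mathbb{Q})}$ on~$\HH$, with $\chi_r$ supported
in~$B_r$. Then $\chi_r=1$ where $\Im\gamma^{-1}\tau\geq\frac32$. We write $\dd A$ for
Euclidean area.

\begin{lem}\label{lem:green}
For every rational $r$ the number $\nu_r(f)$ is finite, and for every $b\in\R$
\[
\int_\HH\bigl(\log|f|-b\bigr)\,\Delta(\chi_r\Im\tau)\dd A
=2\pi\sum_{f(\rho)=0}\chi_r(\rho)\Im\rho+\frac{2\pi^2\,\nu_r(f)}{c_r^2}.
\]
The integral and the sum converge absolutely.
\end{lem}
\begin{proof}
We may take $0\leq r<1$ and put $\gamma=\gamma_rS$, where $\gamma_0=1$. By
Lemma~\ref{lem:step}(ii), $f\circ\gamma$ is of exponential type on $\Im w\geq\frac12$. On
the boundary line it grows polynomially, because
$F(-1/w)=\Omega(w)F(w)=\Omega(-1/w)^{-1}F(w)$. By the Phragm\'en--Lindel\"of principle,
$u=\log|f\circ\gamma|-b$ is at most $C(\Im w+\log(2+|w|))$ in this half plane. So
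Lemma~\ref{lem:half} applies to~$u$, with $k=-2\pi\nu_r(f)$.

In polar coordinates $(\varrho,\vartheta)$ centred at $\gamma^{-1}\infty$, we have
$\Im\gamma w=\sin\vartheta/(c_r^2\varrho)$. The Laplacian of
$\phi=(\chi_r\circ\gamma)\Im\gamma w$ is $O(\varrho^{-2})$ and is supported in the strip
$\frac23\leq\Im w\leq\frac32$. So the integral converges absolutely.

Let $\psi(\varrho)=\psi_1(\varrho/Q)$, where $\psi_1$ is smooth, non-increasing, equal
to~$1$ on $[0,1]$ and equal to~$0$ on $[2,\infty)$. Then $\int u\,\Delta(\phi\psi)\dd A$
is $2\pi$ times the sum of $\phi\psi$ over the zeros of $f\circ\gamma$. The terms of
$\Delta(\phi\psi)$ in which $\psi$ is differentiated are $O(Q^{-3})$. By
Lemma~\ref{lem:half}, their contribution as $Q\to\infty$ is
\[
\frac{k}{c_r^2}\int_0^\pi\sin^2\vartheta\dd\vartheta
\int_0^\infty(\varrho\psi''-\psi')\dd\varrho+o(1)=\frac{\pi k}{c_r^2}+o(1).
\]
The lemma follows on letting $Q\to\infty$.
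\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\Phi=(\chi_\infty+\sum_{c_r\leq X}\chi_r)\Im\tau$, where $r$ runs over all rationals
of denominator at most~$X$. Add up Lemma~\ref{lem:green} with $b=\kappa L$ over those
in $[0,1)$. The function $\Delta(\chi_\infty\Im\tau)$ has compact support and integral~$1$
on $\HH/\Z$. Therefore
\begin{equation}\label{eq:sum}
2\pi\sum_{\substack{0\leq r<1\\c_r\leq X}}
\Bigl(\sum_{\rho}\chi_r(\rho)\Im\rho+\frac{\pi\nu_r(f)}{c_r^2}\Bigr)
=\kappa L+O(1)+\int_{\HH/\Z}\bigl(\log|f|-\kappa L\bigr)\Delta\Phi\dd A .
\end{equation}
Let $Y$ be the union of the sets $B_r\cap B_{r'}$ with $c_r\leq X<c_{r'}$. Outside $Y$
the function $\Phi$ is locally equal to $0$ or to $\Im\tau$, so $\Delta\Phi=0$ there. For
the same reason, a zero outside~$Y$ has the same weight on the left of~\eqref{eq:sum} as
in $2\pi^2\sum n_r(f)/c_r^2$.

If $B_r$ meets $B_{r'}$, then $r$ and $r'$ are Farey neighbours. Modulo $\Z$ we may take
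them in~$I$. Let $\delta\in\SL$ be the matrix with non-negative entries which maps
$\{0,\infty\}$ to $\{r,r'\}$. Then $B_r\cap B_{r'}=\delta K$. Put $\gamma=\delta$ if
$r'<r$, and $\gamma=\delta T$ if $r<r'$. In both cases $\gamma$ is a word, and it equals
$\gamma_{n_X}(x)$ for $x\in\gamma I$. Each word arises at most twice.

The set $\delta K$ is $\gamma K$ or $\gamma(K-1)$, and on it
\[
(\Im\tau)^2|\Delta\Phi|\ll\Im\tau\asymp c_{r'}^{-2}\asymp|\gamma I| .
\]
Hence Proposition~\ref{prop:mean}, with $K_1=K\cup(K-1)$, shows that the integral
in~\eqref{eq:sum} is $o(L)$. It also shows that the sum of $\Im\rho$ over the zeros in
$Y/\Z$ is $o(L)$. We conclude that
\[
\sum_{\substack{0\leq r<1\\c_r\leq X}}\frac{n_r(f)}{c_r^2}
=\frac{\kappa}{2\pi^2}L+o(L)=\frac\kappa{12}\cdot\frac6{\pi^2}L+o(L).
\]
As $\sum c_r^{-2}\sim\frac6{\pi^2}L$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
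Write $\psi(\tau)=f(\tau)-\tau^{-k}f(-1/\tau)$. Then $F=(f,1)^t$
satisfies~\eqref{eq:def} with
\[
\Omega(\tau)=\begin{pmatrix}\tau^k&-\tau^k\psi(\tau)\\0&1\end{pmatrix},
\]
and $R=0$ by assumption. Computing $F(-1/\tau)$ in two ways therefore gives
$\Omega(\frac{\tau}{\tau+1})\,\Omega(\tau+1)=\Omega(\tau)$ on~$\CC'$. Thus, for large
$\Re\tau$, the shift $\tau\mapsto\tau+1$ changes each of $\Omega(\tau)$ and
$\Omega(1/\tau)$ by a bounded triangular factor with diagonal entries $1+O(1/|\tau|)$.
Hence $f$ is tempered.

As $R=0$, the norm of $\ell_n(\sigma^nx)$ is comparable to that of the first row of
$\Omega_{\gamma_n}(\sigma^nx)$. The first entry of this row is
$(q_{2n-1}\sigma^nx+q_{2n})^k$. The second is a sum of $n$ terms, of which the $j$th is
$O\bigl(q_{2j-2}^{\Re k}(2a_{2j-1}a_{2j})^C\bigr)$. Since $\log a_j=o(j)$ almost
everywhere, $\kappa=\Re k$.

Finally, for odd $k\geq1$ the series $\sum\sigma_{k-1}(n)q^n$ is unbounded near every root
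of unity, and its period function extends to~$\CC'$ \cite{LZ01,BC13}. Adding $a_0$ changes
the period function by $a_0(1-\tau^{-k})$.
\end{proof}

\end{document}
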